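\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oi}{\mathcal{O}_\infty}

\title{Shift absorption for actions of totally disconnected groups\\
on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study actions of second countable locally compact groups
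on unital Kirchberg algebras.
We show that a pointwise outer action is isometrically shift-absorbing
as soon as its restriction to one open subgroup is.
For a totally disconnected group, it follows that
an action is isometrically shift-absorbing if and only if
the reduced crossed product by every open subgroup
is purely infinite and simple.
As an application, amenable actions with this property
are equivariantly $\Oi$-stable, and equivariant $KK$-theory
classifies them up to stable cocycle conjugacy.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Kirchberg algebra is
a separable, nuclear, purely infinite simple $C^*$-algebra.
J. Gabe and G. Szab\'o \cite{GS} classified
actions of an arbitrary second countable locally compact group $G$
on such algebras by equivariant $KK$-theory, under two hypotheses.
One is amenability of the action.
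The other is isometric shift absorption, which asks that
the regular representation of $G$ be realized
on a Hilbert space of isometries in the central sequence algebra
(see Definition \ref{DefISA}).
In the classification of the algebras themselves
no assumption on central sequences is needed, because
Kirchberg's theorem $A\cong A\otimes\Oi$ (\cite{KP})
produces them from pure infiniteness.
The corresponding problem for actions is to derive
isometric shift absorption
from outerness and the structure of crossed products.
In this paper we solve this problem, on unital Kirchberg algebras,
for all totally disconnected groups, and more generally
for all groups with a compact open subgroup.

Let us review what is known.
For a discrete group, isometric shift absorption is equivalent to
pointwise outerness (\cite{GS}; see \cite{GI} for finite groups).
For a compact group, M. Izumi \cite{I} proved that
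a faithful minimal action whose fixed point algebra is a Kirchberg algebra
is isometrically shift-absorbing,
and M. Mukohara \cite{Mu} studied the inclusions arising from
isometrically shift-absorbing actions.
For $\R^k$ the property is equivalent to
A. Kishimoto's Rohlin property (\cite{K96,GS}),
which is again a condition on central sequences.
Results on automatic equivariant absorption of $\Oi$
or of the Jiang-Su algebra
(see \cite{MS14,Sz18b} and the recent papers \cite{Ga,OAI})
concern discrete groups.
For actions of amenable groups on the hyperfinite II$_1$-factor,
the analogous problem is formulated as a conjecture
by C. Houdayer and A. Marrakchi \cite{HM}.
They prove it for $\R$, and they report that Nishihara has proved it
for groups with a compact open subgroup.

In the first half of the paper, $G$ is
an arbitrary second countable locally compact group.
We prove that an action $\alpha$ of $G$ on a unital Kirchberg algebra
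is isometrically shift-absorbing if and only if
it is pointwise outer and its restriction to some open subgroup $H$
is isometrically shift-absorbing (Corollary \ref{local}).
No amenability is assumed.
When $G$ is amenable, the condition on $H$ alone implies that
$\alpha$ is equivariantly $\Oi$-stable (Theorem \ref{Oinfty}).
There are two difficulties which do not occur for discrete groups.
Kishimoto's theorem on outer automorphisms \cite{K81}
handles only countably many automorphisms at a time,
whereas a coset of $H$ is usually uncountable.
We deal with this by computing the stabilizer of a generic pure state
(Proposition \ref{stabilizer}).
This gives an almost central isometry whose translates
by two compact subsets of different cosets are pairwise almost orthogonal.
Pairwise estimates, however, are not enough to integrate over these sets.
We therefore separate the two families by a single positive element,
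using two commuting copies of the regular representation of $H$
(Lemma \ref{separate}).

In the second half we treat totally disconnected groups,
such as $p$-adic Lie groups and automorphism groups of locally finite trees.
We show that $\alpha$ is isometrically shift-absorbing if and only if
the reduced crossed product by every open subgroup
is purely infinite and simple (Theorem \ref{main}).
If $\alpha$ is pointwise outer,
it is enough to look at the open subgroups of one compact open subgroup.
The classification theorem of \cite{GS} then applies
with no hypothesis on central sequences (Corollary \ref{classify}).
Groups with a compact open subgroup are covered by Theorem \ref{compactopen}.
Our results say nothing new about connected groups.
In particular, we do not decide whether a pointwise outer flow
with purely infinite simple crossed product has the Rohlin property.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
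\section{Preliminaries}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Notations}

All groups are second countable and locally compact,
and all actions are point-norm continuous.
We use left Haar measures and write $\lambda$
for the left regular representation.
Inner products are linear in the second variable.
We write $[a,b]=ab-ba$, and $\precsim$ denotes Cuntz subequivalence.
A unital $C^*$-algebra $A\neq\C$ is purely infinite and simple
if and only if for every non-zero positive $a\in A$
there is $x\in A$ with $x^*ax=1$ (see \cite[Section 4.1]{R}).

Throughout the paper, $A$ is a unital Kirchberg algebra and
$\alpha:G\curvearrowright A$ is an action.
For a subgroup $K$, the fixed point algebra is denoted by $A^K$.
We put
\[
N(\alpha)=\{g\in G\mid\alpha_g\text{ is inner}\}.
\]
This is a normal subgroup,
and $\alpha$ is called pointwise outer when it is trivial.
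Let
\[
A^\infty=\ell^\infty(\N,A)/c_0(\N,A),\qquad A_\infty=A^\infty\cap A'.
\]
The induced (possibly discontinuous) actions on these algebras
are again denoted by $\alpha$.
Note that $N(\alpha)$ acts trivially on $A_\infty$, and that
every isometry in $A^\infty$ is represented by a sequence of isometries.

The following lemma is a special case of a theorem of L. G. Brown \cite{B}.

\begin{lemma}\label{equi}
Let $x\in A^\infty$ be represented by $(x_n)_n$.
If $g\mapsto\alpha_g(x)$ is continuous, then
the maps $g\mapsto\alpha_g(x_n)$, $n\in\N$, are equicontinuous.
\end{lemma}
\begin{proof}
It suffices to check this at $1\in G$.
Given $\ep>0$, take a compact neighbourhood $V$ of $1$
on which $\lVert\alpha_g(x)-x\rVert<\ep$.
The closed sets
\[
V_m=\{g\in V\mid\lVert\alpha_g(x_n)-x_n\rVert\leq\ep
\text{ for all }n\geq m\}
\]
cover $V$, so some $V_m$ has an interior point.
Then $V_m^{-1}V_m$ is a neighbourhood of $1$
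on which $\lVert\alpha_g(x_n)-x_n\rVert\leq2\ep$ for all $n\geq m$.
Only finitely many $n$ remain.
\end{proof}

Thus a norm estimate involving $\alpha_g(x)$
which holds for each $g$ in a compact set
holds for $\alpha_g(x_n)$ uniformly on that set,
with an error tending to zero as $n\to\infty$.
In particular, if $x$ is fixed by a compact subgroup $K$,
then averaging each $x_n$ over $K$
gives a representing sequence in $A^K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Isometric shift absorption}

\begin{definition}\label{DefISA}
Let $H\subset G$ be a closed subgroup and let $U$ be
a continuous unitary representation of $H$
on a separable Hilbert space $\mathcal{H}$.
\begin{enumerate}
\item A linear map $s:\mathcal{H}\to A^\infty$ is called an $H$-isometry if
\[
s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1\quad\text{and}\quad
\alpha_h(s(\xi))=s(U_h\xi)
\]
for all $\xi,\eta\in\mathcal{H}$ and $h\in H$.
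It is called central if its range is contained in $A_\infty$.
\item (\cite[Section 3]{GS})
The action $\alpha$ is isometrically shift-absorbing
if there exists a central $G$-isometry on $(L^2(G),\lambda)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{easy}
If $\alpha$ is isometrically shift-absorbing,
then $G$ acts faithfully on $A_\infty$, and so $\alpha$ is pointwise outer.
Also, $\alpha|H$ is isometrically shift-absorbing
for every open subgroup $H$, because $L^2(H)\subset L^2(G)$.
For the trivial group the condition always holds.
\end{remark}

We will use the following form of the diagonal sequence argument.

\begin{lemma}\label{diagonal}
Let $H$, $U$ and $\mathcal{H}$ be as above.
Let $\mathcal{H}_1\subset\mathcal{H}_2\subset\cdots$ be
closed invariant subspaces with dense union $\mathcal{H}_0$, and
let $t_m:\mathcal{H}_m\to A^\infty$ be $H$-isometries.
Suppose that we are given countably many expressions $Q(t)$,
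each of which is a $*$-polynomial with coefficients in $A$
in elements $\alpha_g(t(\xi))$, where $g\in G$ and $\xi\in\mathcal{H}_0$.
If $Q(t_m)\to0$ for each $Q$, then
there is an $H$-isometry $t:\mathcal{H}\to A^\infty$
with $Q(t)=0$ for each $Q$.
\end{lemma}
\begin{proof}
Fix a countable dense subgroup $\Lambda\subset H$ and
a compact neighbourhood $V$ of $1$ in $H$.
Let $\mathcal{D}\subset\mathcal{H}_0$ be
a countable, dense, $\Lambda$-invariant $\Q(\sqrt{-1})$-subspace
containing all vectors which occur in the $Q$'s.
Enumerate the relations $Q(t)=0$ together with the relations expressing
$\Q(\sqrt{-1})$-linearity, preservation of inner products
and $\Lambda$-equivariance on $\mathcal{D}$.
Enumerate $\mathcal{D}$ as well.
For each $m$ choose representing sequences of
$t_m(\xi)$, $\xi\in\mathcal{D}\cap\mathcal{H}_m$,
and let $x_m(\xi)\in A$ be their terms at a common index.
Put $x_m(\xi)=0$ for $\xi\notin\mathcal{H}_m$.
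If the index is large, then those of the first $m$ relations
which make sense on $\mathcal{H}_m$ hold for $x_m$
with an error exceeding the error for $t_m$ by at most $1/m$.
By Lemma \ref{equi} we may also arrange
\[
\lVert\alpha_h(x_m(\xi))-x_m(\xi)\rVert\leq\lVert U_h\xi-\xi\rVert+1/m
\]
for all $h\in V$ and the first $m$ vectors $\xi\in\mathcal{D}$.
The class $t(\xi)$ of $(x_m(\xi))_m$ satisfies all the relations exactly,
and $h\mapsto\alpha_h(t(\xi))$ is continuous on $H$.
Hence $t$ extends to an $H$-isometry on $\mathcal{H}$.
\end{proof}

The next construction is taken from \cite[Section 3]{GS}.
For $x\in A$, we let $\tilde x$ denote the function $h\mapsto\alpha_h(x)$.

\begin{lemma}\label{theta}
Let $H\subset G$ be a closed subgroup such that
$\alpha|H$ is isometrically shift-absorbing.
To $\xi\in L^2(H)$ and a bounded continuous function $f:H\to A$
one can assign $\theta(\xi,f)\in A^\infty$, bilinearly, in such a way that
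\begin{gather*}
\theta(\xi,f)^*\theta(\eta,f')
=\int_H\overline{\xi(h)}\eta(h)f(h)^*f'(h)\,dh,\\
a\theta(\xi,f)b=\theta(\xi,afb),\qquad
\alpha_h(\theta(\xi,\tilde x))=\theta(\lambda_h\xi,\tilde x)
\end{gather*}
for $a,b,x\in A$ and $h\in H$.
In particular, if $\xi$ is supported in $C$, then
$\lVert\theta(\xi,f)\rVert\leq\lVert\xi\rVert\sup_{h\in C}\lVert f(h)\rVert$.
\end{lemma}
\begin{proof}
Let $s$ be a central $H$-isometry on $L^2(H)$.
The map $\xi\otimes a\mapsto s(\xi)a$ preserves $A$-valued inner products,
and so it extends to the Hilbert module $L^2(H)\otimes A=L^2(H,A)$.
It is an $A$-bimodule map since $s$ is central, and
it intertwines $\lambda_h\otimes\alpha_h$ with $\alpha_h$.
Let $\theta(\xi,f)$ be the image of the function $\xi f$.
The last formula follows from
$(\lambda_h\otimes\alpha_h)(\xi\tilde x)=(\lambda_h\xi)\tilde x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
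\subsection{Pure states}

We recall some standard facts, for which we refer to \cite{P}.
The set $P(A)$ of pure states is a Polish space in the weak$^*$ topology.
We write $\phi\sim\psi$ when the GNS representations are equivalent.
This holds if and only if $\psi=\phi\circ\Ad u$ for a unitary $u\in A$,
and it holds whenever $\lVert\phi-\psi\rVert<2$.
Since $A$ is simple, every equivalence class is dense in $P(A)$.

We need the following two results.

\begin{theorem}[{\cite[Section 2]{K81}}]\label{Kishimoto}
If $\beta$ is an outer automorphism of
a separable simple unital $C^*$-algebra,
then there is a pure state $\phi$ such that $\phi\circ\beta\not\sim\phi$.
\end{theorem}

\begin{theorem}[{\cite[Section 5]{KR}, \cite[Section 3]{MS12}}]\label{nuclear}
Let $B$ be a unital, simple, separable, nuclear, infinite dimensional
$C^*$-algebra and let $\phi\in P(B)$.
Then $\id_B$ is a point-norm limit of maps of the form
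\[
a\mapsto\sum_{i,j=1}^l\phi(d_i^*ad_j)c_i^*c_j,
\]
where $l\in\N$ and $c_i,d_i\in B$.
\end{theorem}

The first assertion of the next lemma is the excision theorem of \cite{AAP}.

\begin{lemma}\label{excise}
For $\phi\in P(A)$ there is a positive element $e\in A$ of norm one
with the following properties.
\begin{enumerate}
\item $\lVert e^k(a-\phi(a))e^k\rVert\to0$ as $k\to\infty$
for every $a\in A$.
\item If $\beta\in\Aut(A)$ and $\phi\circ\beta^{-1}\not\sim\phi$, then
$\lVert e^ka\beta(e^k)\rVert\to0$ as $k\to\infty$ for every $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1-e$ be a strictly positive contraction in the hereditary subalgebra
$\{x\in A\mid\phi(x^*x)=\phi(xx^*)=0\}$.
Then $e^k$ decreases in $A^{**}$ to the support projection $p$ of $\phi$,
and $\beta(e^k)$ decreases to
the support projection $q$ of $\phi\circ\beta^{-1}$.
We have $p(a-\phi(a))p=0$, and $paq=0$ in the situation of (2).
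So it suffices to show, for any $\beta\in\Aut(A)$ and $b\in A$,
that $pbq=0$ implies $\lVert e^kb\beta(e^k)\rVert\to0$.

These norms decrease to some $c\geq0$.
Choose functionals $\omega_k$ of norm one with
$\omega_k(e^kb\beta(e^k))=\lVert e^kb\beta(e^k)\rVert$,
and let $\omega$ be a weak$^*$ cluster point of the functionals
$x\mapsto\omega_k(e^kx\beta(e^k))$.
Since $\lVert e^{k+1}-e^k\rVert\to0$,
we have $\omega(ex\beta(e))=\omega(x)$ for all $x\in A$.
Therefore $c=\omega(b)=\omega(pbq)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilizers of pure states}

The aim of this section is Proposition \ref{uniform}.
In this section and the next, we fix an open subgroup $H\subset G$
such that $\alpha|H$ is isometrically shift-absorbing,
and we write $N=N(\alpha)$.

For $\phi\in P(A)$ and a compact set $L\subset G$, put
\[
G_\phi=\{g\in G\mid\phi\circ\alpha_g\sim\phi\},\qquad
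P_L=\{\phi\in P(A)\mid G_\phi\cap L=\emptyset\}.
\]
The set $G_\phi$ is a subgroup containing $N$.
It need not be closed.

\begin{lemma}\label{Baire}
Let $L\subset G$ be compact.
\begin{enumerate}
\item $P_L$ is either empty or a dense $G_\delta$ subset of $P(A)$.
\item If $L\subset H\setminus\{1\}$, then $P_L$ is not empty.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
For a unitary $u\in A$, let
\[
Z_u=\{\phi\in P(A)\mid
\lVert\phi\circ\alpha_g-\phi\circ\Ad u\rVert\leq1
\text{ for some }g\in L\}.
\]
If $\phi_n\to\phi$ and $g_n\to g$,
then $\phi_n\circ\alpha_{g_n}\to\phi\circ\alpha_g$.
As $L$ is compact and the norm is weak$^*$ lower semicontinuous,
$Z_u$ is closed.
The complement of $P_L$ is the union of the sets $Z_u$,
where $u$ runs over a countable dense set of unitaries.
Hence $P_L$ is a $G_\delta$ set.
It is also a union of equivalence classes, each of which is dense.

(2)
By Baire's theorem it suffices to show that each $Z_u$ has empty interior.
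Let $s$ be a central $H$-isometry on $L^2(H)$.
Take a unit vector $\xi\in L^2(H)$ whose support is so small that
$\lambda_g\xi\perp\xi$ for all $g\in L$,
and let $(v_n)_n$ be a sequence of isometries representing $s(\xi)$.
By Lemma \ref{equi},
\[
\lim_{n\to\infty}\sup_{g\in L}\lVert v_n^*\alpha_g(v_n)\rVert=0.
\]
Let $\phi\in P(A)$.
The states $\phi_n=\phi(v_n^*\,\cdot\,v_n)$ are pure,
and they converge to $\phi$ because $(v_n)_n$ is central.
For the projections $q_n=v_nv_n^*$ we have
\[
\phi_n(uq_nu^*)\to1\quad\text{and}\quad
\sup_{g\in L}\phi_n(\alpha_g(q_n))\to0.
\]
Evaluating at $2q_n-1$, we see that
$\lVert\phi_n\circ\alpha_g-\phi_n\circ\Ad u\rVert\to2$ uniformly on $L$.
Thus $\phi_n\notin Z_u$ for all large $n$.
\end{proof}

\begin{proposition}\label{stabilizer}
The subgroup $N$ is closed and discrete, $N\cap H=\{1\}$, and
there exists $\phi\in P(A)$ such that $G_\phi=N$.
\end{proposition}
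\begin{proof}
Let $\Omega$ be the set of all $g\in G$ which have
a compact neighbourhood $L$ with $P_L\neq\emptyset$.
It is open.
Put $M=G\setminus\Omega$.
Since $G$ is second countable, $\Omega$ is covered by
countably many compact sets $L_i$ with $P_{L_i}\neq\emptyset$.
By Lemma \ref{Baire} (1), $P_0=\bigcap_iP_{L_i}$ is a dense $G_\delta$ set.

Take $\phi\in P_0$.
Then $G_\phi\subset M$.
On the other hand, if $g\in M$, then
$G_\phi$ meets every compact neighbourhood of $g$
by the definition of $\Omega$.
So $M$ is the closure of $G_\phi$, and in particular it is a closed subgroup.
As $H$ is open, Lemma \ref{Baire} (2) gives $H\setminus\{1\}\subset\Omega$.
Hence $M\cap H=\{1\}$ and $M$ is discrete.
We conclude that $G_\phi=M$ for every $\phi\in P_0$.

Clearly $N\subset M$.
If $g\notin N$, then $P_{\{g\}}$ is not empty by Theorem \ref{Kishimoto},
and so it is a dense $G_\delta$ set.
For $\phi\in P_0\cap P_{\{g\}}$ we get $g\notin G_\phi=M$.
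Therefore $M=N$.
\end{proof}

The formula for the isometry in the next proof
is the one used in \cite{KR,MS12}.

\begin{proposition}\label{uniform}
For any compact sets $L\subset G\setminus N$ and $F\subset A$
and any $\ep>0$, there exists an isometry $r\in A$ such that
\[
\lVert[r,a]\rVert<\ep\quad\forall a\in F,\qquad
\lVert r^*\alpha_g(r)\rVert<\ep\quad\forall g\in L.
\]
\end{proposition}
\begin{proof}
We may assume that $F$ is a finite set of unitaries containing $1$.
Take $\phi\in P(A)$ with $G_\phi=N$, and let $e$ be as in Lemma \ref{excise}.
Let $\delta>0$.
By Theorem \ref{nuclear} there are $c_i,d_i\in A$ such that
\[
\Bigl\lVert a-\sum_{i,j=1}^l\phi(d_i^*ad_j)c_i^*c_j\Bigr\rVert<\delta
\quad\forall a\in F.
\]
Since $A$ is purely infinite and simple and $\lVert e^k\rVert=1$,
there is an isometry $v_k\in A$ with $\lVert e^kv_k-v_k\rVert\leq1/k$.
Indeed, let $f=(e^k-(1-1/k))_+$, choose $x$ with $x^*fx=1$,
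and put $v_k=f^{1/2}x$.
Define
\[
y_k=\sum_{i=1}^ld_iv_kc_i.
\]
By Lemma \ref{excise} (1), $v_k^*d_i^*ad_jv_k\to\phi(d_i^*ad_j)$.
Hence $\lVert y_k^*ay_k-a\rVert<\delta$ for all $a\in F$ when $k$ is large.
Expanding $(ay_k-y_ka)^*(ay_k-y_ka)$, we then get
$\lVert[y_k,a]\rVert^2<4\delta$.

For each $i$ and $j$, the continuous functions
\[
g\mapsto\lVert e^kd_i^*\alpha_g(d_j)\alpha_g(e^k)\rVert
\]
decrease to zero on $L$ by Lemma \ref{excise} (2).
By Dini's theorem the convergence is uniform.
It follows that $\sup_{g\in L}\lVert y_k^*\alpha_g(y_k)\rVert\to0$.
So $r=y_k(y_k^*y_k)^{-1/2}$ has the required properties
when $\delta$ is small and $k$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shift absorption and open subgroups}

In this section we prove Theorem \ref{induce} and derive
Corollary \ref{local} and Theorem \ref{Oinfty} from it.
We keep the assumptions of Section 3.
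Since $N$ is normal, $HN$ is an open subgroup of $G$.

\begin{lemma}\label{separate}
Let $C\subset H$ and $F\subset A$ be compact,
let $E\subset G\setminus HN$ be finite and let $\ep>0$.
There exist an isometry $r\in A$ and a positive contraction $p\in A$
such that
\[
\lVert[r,a]\rVert<\ep,\qquad
\lVert(1-p)\alpha_h(r)\rVert<\ep,\qquad
\lVert p\,\alpha_{gh}(r)\rVert<\ep
\]
for all $a\in F$, $h\in C$ and $g\in E$.
\end{lemma}
\begin{proof}
Put $\delta=\ep/4$.
The compact set $C^{-1}EC$ does not meet $N$.
By Proposition \ref{uniform} there is an isometry $r_0\in A$
with $\lVert[r_0,a]\rVert<\delta$ for $a\in F$ and
\begin{equation}\label{pairwise}
\lVert\alpha_h(r_0)^*\alpha_{gk}(r_0)\rVert<\delta
\quad\forall h,k\in C,\ g\in E.
\end{equation}
Choose a symmetric compact neighbourhood $V$ of $1$ in $H$ such that
$\lVert\alpha_v(r_0)-r_0\rVert<\delta$ for $v\in V^3$,
and a unit vector $\eta\in L^2(H)$ supported in $V$.
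Take $h_1,\dots,h_l\in C$ with $C\subset\bigcup_ih_iV$,
and partition $CV$ into Borel sets $B_i\subset h_iV^2$.
The vectors $\lambda_h\eta$, $h\in C$, form
a compact subset of $\bigoplus_iL^2(B_i)$.
So there are finite dimensional subspaces $W_i\subset L^2(B_i)$ such that
each of these vectors is within $\delta$ of $\bigoplus_iW_i$.

Let $s$ be a central $H$-isometry on $L^2(H)$.
Passing to a subsequence defines
a unital equivariant endomorphism of $A^\infty$ which fixes $A$.
By applying it to $s$ with a sufficiently sparse subsequence,
we obtain a second central $H$-isometry $s'$ on $L^2(H)$ such that
$s'(\xi')$ and $s'(\xi')^*$ commute with $\alpha_g(s(\xi))$
for all $\xi,\xi'\in L^2(H)$ and $g\in\{1\}\cup E^{-1}$.
Let
\[
q_i=\sum_\zeta s(\zeta)s(\zeta)^*,\qquad
q'_i=\sum_\zeta s'(\zeta)s'(\zeta)^*,
\]
where $\zeta$ runs over an orthonormal basis of $W_i$.
Both $(q_i)_i$ and $(q'_i)_i$ are
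families of mutually orthogonal projections in $A_\infty$.
With $f_i=\alpha_{h_i}(r_0r_0^*)\in A$,
define an isometry and two projections in $A^\infty$ by
\[
R=r_0s(\eta)s'(\eta),\qquad
P=\sum_iq_if_i,\qquad P'=\sum_iq'_if_i.
\]

Fix $h\in C$, and let $\zeta_i$ be
the orthogonal projection of $\lambda_h\eta$ onto $W_i$.
If $\zeta_i\neq0$, then $hV$ meets $B_i$.
In this case $h\in h_iV^3$, and so
$\lVert(1-f_i)\alpha_h(r_0)\rVert<\delta$.
We have
\[
(1-P)\alpha_h(r_0)\sum_is(\zeta_i)=\sum_is(\zeta_i)(1-f_i)\alpha_h(r_0).
\]
The summands on the right have orthogonal ranges and
$\sum_i\lVert\zeta_i\rVert^2\leq1$,
so this element has norm at most $\delta$.
Since $\alpha_h(R)=\alpha_h(r_0)s(\lambda_h\eta)s'(\lambda_h\eta)$ and
$\lVert\lambda_h\eta-\sum_i\zeta_i\rVert\leq\delta$,
we obtain the first of the two estimates
\begin{equation}\label{inside}
\lVert(1-P)\alpha_h(R)\rVert\leq2\delta,\qquad
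\lVert(1-P')\alpha_h(R)\rVert\leq2\delta.
\end{equation}
The second is proved in the same way,
because $s(\lambda_h\eta)$ and $s'(\lambda_h\eta)$ commute.

For $g\in E$, the elements $q_i\alpha_g(q'_j)$ are
mutually orthogonal projections in $A_\infty$.
Hence, by \eqref{pairwise},
\[
\lVert P\alpha_g(P')\rVert
=\Bigl\lVert\sum_{i,j}q_i\alpha_g(q'_j)f_i\alpha_g(f_j)\Bigr\rVert
\leq\max_{i,j}\lVert f_i\alpha_g(f_j)\rVert<\delta.
\]
Together with \eqref{inside}, this gives
\[
\lVert P\alpha_{gh}(R)\rVert\leq3\delta\quad\forall g\in E,\ h\in C.
\]
We also have $\lVert[R,a]\rVert<\delta$ for $a\in F$.

Finally, represent $R$ by isometries $(r_n)_{n\geq1}$
and $P$ by positive contractions $(p_n)_{n\geq1}$.
The map $h\mapsto\alpha_h(R)$ is continuous on $H$.
By Lemma \ref{equi} and the compactness of $C$ and $F$,
the pair $r=r_n$, $p=p_n$ works for all large $n$.
\end{proof}

\begin{theorem}\label{induce}
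Let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra.
Suppose that $\alpha|H$ is isometrically shift-absorbing
for some open subgroup $H$.
Then $N=N(\alpha)$ is a closed discrete normal subgroup, and
there exists a central $G$-isometry on $L^2(G/N)$.
\end{theorem}
\begin{proof}
The first assertion is contained in Proposition \ref{stabilizer}.
Let $T\subset G$ be a set of representatives of
the left cosets of $HN$, with $1\in T$.
It is countable.
Choose increasing sequences of
finite sets $E_m$ with union $T\setminus\{1\}$,
of compact sets $C_m\subset H$ whose interiors cover $H$, and
of finite sets $F_m\subset A$ with dense union.
Apply Lemma \ref{separate} to
$C_m$, $\bigcup_{h\in C_m}\alpha_h^{-1}(F_m)$, $E_m$ and $1/m$
to get $r_m$ and $p_m$.
With the notation of Lemma \ref{theta}, put
\[
t_m(\xi)=\theta(\xi,\tilde r_m),\qquad\xi\in L^2(H).
\]
Since $r_m$ is an isometry, $t_m$ is an $H$-isometry.

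Let $\xi,\eta$ be unit vectors supported in $C_m$,
and let $a\in F_m$ and $g\in E_m$.
Lemma \ref{theta} shows that each of
\[
[t_m(\xi),a],\qquad(1-p_m)t_m(\eta),\qquad\alpha_g^{-1}(p_m)t_m(\xi)
\]
has norm at most $1/m$.
The last two estimates imply
\[
\lVert\alpha_g(t_m(\xi))^*t_m(\eta)\rVert\leq2/m.
\]
We apply Lemma \ref{diagonal}, letting $\xi$ and $\eta$ run over
a countable dense set of compactly supported unit vectors.
This yields a central $H$-isometry $t$ on $L^2(H)$ such that
\begin{equation}\label{orth}
\alpha_g(t(\xi))^*t(\eta)=0\quad\forall\xi,\eta\in L^2(H)
\end{equation}
for every $g\in T\setminus\{1\}$.
The range of $t$ is invariant under $H$ and fixed pointwise by $N$.
So \eqref{orth} holds for every $g\in G\setminus HN$.

Since $N\cap H=\{1\}$, the quotient map identifies $H$
with an open subgroup of $G/N$, and
\[
L^2(G/N)=\bigoplus_{g\in T}\lambda_gL^2(H).
\]
Define $s(\lambda_g\xi)=\alpha_g(t(\xi))$ for $g\in T$ and $\xi\in L^2(H)$.
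By \eqref{orth}, $s$ extends to a linear map $L^2(G/N)\to A_\infty$
which preserves inner products.
For $k\in G$ and $g\in T$, write $kg=g'hn$
with $g'\in T$, $h\in H$ and $n\in N$.
Then
\[
\alpha_k(s(\lambda_g\xi))=\alpha_{g'}(t(\lambda_h\xi))
=s(\lambda_{g'}\lambda_h\xi)=s(\lambda_k\lambda_g\xi).
\]
Thus $s$ is a central $G$-isometry.
\end{proof}

\begin{corollary}\label{local}
For an action $\alpha:G\curvearrowright A$ on a unital Kirchberg algebra,
the following are equivalent.
\begin{enumerate}
\item $\alpha$ is isometrically shift-absorbing.
\item $\alpha$ is pointwise outer, and its restriction to
some open subgroup is isometrically shift-absorbing.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Remark \ref{easy} with Theorem \ref{induce}.
\end{proof}

Outerness is not assumed in the next theorem.
For discrete groups it is due to Szab\'o \cite{Sz18b}.
Its proof is the locally compact form (cf.\ \cite[Section 3]{GS})
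of the averaging argument of H. Matui and Y. Sato \cite[Section 4]{MS14},
in which translates with orthogonal ranges are summed over a F{\o}lner set.

\begin{theorem}\label{Oinfty}
Let $\alpha$ be an action of an amenable group $G$
on a unital Kirchberg algebra $A$.
If the restriction of $\alpha$ to some open subgroup
is isometrically shift-absorbing, then
$\alpha$ is cocycle conjugate to
$\alpha\otimes\id:G\curvearrowright A\otimes\Oi$.
\end{theorem}
\begin{proof}
By \cite[Section 3]{Sz18a}, the conclusion holds provided that
$\Oi$ embeds unitally into the fixed point algebra $(A_\infty)^G$.
If $N=G$, then $(A_\infty)^G=A_\infty$, and
such an embedding exists by Kirchberg's theorem \cite{KP}.

Suppose $N\neq G$, and let $s$ be as in Theorem \ref{induce}.
The formula $\xi\otimes\eta\mapsto s(\xi)s(\eta)$ defines
a central $G$-isometry on $L^2(G/N)\otimes L^2(G/N)$.
By Fell's absorption principle,
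this representation contains two copies of $L^2(G/N)$.
So there are central $G$-isometries $s_1,s_2$ on $L^2(G/N)$
with $s_1(\xi)^*s_2(\eta)=0$ for all $\xi,\eta$.
As $G/N$ is amenable, there are unit vectors $\xi_m\in L^2(G/N)$ with
$\lVert\lambda_g\xi_m-\xi_m\rVert\to0$ uniformly on compact subsets of $G$.
For each $m$, take terms with a common large index
in representing sequences of $s_1(\xi_m)$ and $s_2(\xi_m)$.
By Lemma \ref{equi}, this can be done so that the resulting sequences
define isometries $w_1,w_2\in(A_\infty)^G$ with $w_1^*w_2=0$.
The isometries $w_2^kw_1$, $k\geq0$, generate a unital copy of $\Oi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Actions of totally disconnected groups}

In this section we prove Theorem \ref{main}.
We no longer fix an open subgroup
on which $\alpha$ is isometrically shift-absorbing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
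\subsection{Corners of crossed products}

As in Y. Suzuki's work \cite{Su} on $C^*$-simplicity,
we study crossed products through
the corners determined by compact open subgroups.

Let $H\subset G$ be an open subgroup and
let $K\subset H$ be a compact open subgroup.
We normalize the Haar measure so that $K$ has measure one.
The reduced crossed product $A\rtimes_rH$
and its canonical unitary multipliers $u_g$
act faithfully on the Hilbert module $L^2(H,A)$ by
\[
(a\zeta)(h)=\alpha_h^{-1}(a)\zeta(h),\qquad
(u_g\zeta)(h)=\zeta(g^{-1}h).
\]
Put
\[
p_K=\int_Ku_k\,dk\in A\rtimes_rH,\qquad
D(H,K)=p_K(A\rtimes_rH)p_K.
\]
The elements $p_Kau_gp_K$, where $a\in A$ and $g\in H$,
span a dense subspace of $D(H,K)$.
In particular $D(K,K)=A^Kp_K\cong A^K$.
For $x\in D(H,K)$, let $\Phi(x)=\langle1_K,x1_K\rangle$.
Then
\begin{equation}\label{Phi}
\Phi(p_Kau_gp_K)=
\begin{cases}\int_K\alpha_k(a)\,dk&g\in K\\0&g\notin K.\end{cases}
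\end{equation}
Thus $\Phi:D(H,K)\to A^K$ is unital and completely positive.

The map $\Phi$ is faithful.
Indeed, suppose that $x\in D(H,K)$ satisfies $x1_K=0$.
The bounded linear maps $(\rho_g\zeta)(h)=\alpha_g(\zeta(hg))$
commute with $A\rtimes_rH$.
So $x$ annihilates $1_{Kg}a$ for all $g\in H$ and $a\in A$.
These vectors span a dense subspace of $p_KL^2(H,A)$, whence $x=0$.

\begin{lemma}\label{outer}
Let $K\subset G$ be a compact open subgroup and
let $g\in G\setminus K$ normalize $K$.
Let $H$ be the subgroup generated by $K$ and $g$.
If $A\rtimes_rH$ is simple, then the restriction of $\alpha_g$ to $A^K$
is an outer automorphism of $A^K$.
\end{lemma}
\begin{proof}
The projection $p_K$ commutes with $u_g$, and
$D(H,K)$ is generated by $A^Kp_K$ and $u_gp_K$.
Suppose that $\alpha_g|A^K=\Ad w$ for a unitary $w\in A^K$.
Then $\alpha_g(w)=w$, and so
$z=w^*u_gp_K$ is a central unitary of the simple algebra $D(H,K)$.
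Hence $z$ is a non-zero scalar multiple of $p_K$.
But $\Phi(z)=0$ by \eqref{Phi}, which is a contradiction.
\end{proof}

\begin{lemma}\label{fixed}
Let $K\subset G$ be a compact subgroup such that
$\alpha|K$ is isometrically shift-absorbing.
Then $A^K$ is purely infinite and simple, and $A\cap(A^K)'=\C$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{theta} to $K$ with its Haar probability measure, and
put $\hat x=\theta(1_K,\tilde x)$ for $x\in A$.
This element is fixed by $K$, and so it is represented by a sequence in $A^K$.
If $x_1,x_2\in A$ are isometries with orthogonal ranges,
then so are $\hat x_1,\hat x_2$.
Hence $A^K\neq\C$.
Let $b\in A^K$ be non-zero and positive, and choose $x\in A$ with $x^*bx=1$.
Then
\[
\hat x^*b\hat x=\int_K\alpha_k(x^*bx)\,dk=1.
\]
So $y^*by$ is invertible for some $y\in A^K$,
which proves the first assertion.

If $a\in A$ commutes with $A^K$, then $[a,\hat x]=0$ for every $x\in A$.
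By Lemma \ref{theta},
the continuous function $k\mapsto[a,\alpha_k(x)]$ vanishes on $K$.
Thus $a$ is central in $A$, and hence it is a scalar.
\end{proof}

\begin{proposition}\label{corner}
Suppose that $\alpha$ is isometrically shift-absorbing.
Then $D(H,K)$ is purely infinite and simple
for every open subgroup $H$ and every compact open subgroup $K\subset H$.
\end{proposition}
\begin{proof}
Let $s$ be a central $G$-isometry on $L^2(G)$ and put $r=s(1_K)$.
This is an isometry in $A_\infty$ fixed by $K$,
and $r^*\alpha_g(r)=0$ for $g\notin K$.
Represent it by a bounded sequence $(r_n)_n$ in $A^K$.
From
\[
r_n^*(p_Kau_gp_K)r_n=p_Kr_n^*a\alpha_g(r_n)u_gp_K
\]
and \eqref{Phi}, we see that
$r_n^*xr_n\to\Phi(x)p_K$ for every $x\in D(H,K)$.
If $x$ is non-zero and positive, then so is $\Phi(x)$.
By Lemma \ref{fixed} there is $y\in A^K$ with $y^*\Phi(x)y=1$.
Hence $y^*r_n^*xr_ny$ is invertible in $D(H,K)$ for large $n$.
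Finally, $D(H,K)$ contains a copy of $A^K\neq\C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Characterization of shift absorption}

We begin with profinite groups.
The following proposition can also be deduced from \cite{I}.
We give a direct reduction to finite groups.

\begin{proposition}\label{profinite}
Let $K\subset G$ be a compact totally disconnected subgroup.
Suppose that $A\rtimes K$ is purely infinite and that
$A\rtimes K'$ is simple for every open subgroup $K'$ of $K$.
Then $\alpha|K$ is isometrically shift-absorbing.
\end{proposition}
\begin{proof}
We may assume $G=K$.
Let $(K_m)_m$ be a decreasing sequence of open normal subgroups
with trivial intersection.
Put $B_m=A^{K_m}$ and $\Gamma_m=K/K_m$.
The algebras $B_m$ increase and have dense union in $A$.
Each $B_m$ is simple, being isomorphic to a corner of $A\rtimes K_m$, and
nuclear, being the range of a conditional expectation on $A$.
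Likewise $A^K$ is purely infinite and simple.
In particular $B_m$ is infinite dimensional.

We claim that $B_m$ is purely infinite.
Let $b\in B_m$ be non-zero and positive.
Choose mutually orthogonal non-zero positive elements
$b_\gamma\in\overline{bB_mb}$, $\gamma\in\Gamma_m$.
By simplicity there is a non-zero positive $f\in B_m$ with
$f\precsim\alpha_\gamma^{-1}(b_\gamma)$ for all $\gamma$.
The sum $\sum_\gamma\alpha_\gamma(f)$ is a non-zero positive element of $A^K$.
Therefore, in $B_m$,
\[
1\precsim\sum_{\gamma\in\Gamma_m}\alpha_\gamma(f)
\precsim\sum_{\gamma\in\Gamma_m}b_\gamma\precsim b.
\]
This proves the claim, and so $B_m$ is a unital Kirchberg algebra.

By Lemma \ref{outer},
the finite group $\Gamma_m$ acts on $B_m$ by a pointwise outer action.
Corollary \ref{local}, applied with the trivial subgroup,
shows that this action is isometrically shift-absorbing.
Identify $\ell^2(\Gamma_m)$ with
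the subspace $\mathcal{H}_m\subset L^2(K)$ of $K_m$-invariant functions.
We obtain $K$-isometries $t_m:\mathcal{H}_m\to A^\infty$
whose ranges commute with $B_m$.
The subspaces $\mathcal{H}_m$ increase and have dense union.
So Lemma \ref{diagonal} gives a central $K$-isometry on $L^2(K)$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a second countable, totally disconnected, locally compact group
and let $\alpha:G\curvearrowright A$ be an action
on a unital Kirchberg algebra.
The following are equivalent.
\begin{enumerate}
\item $\alpha$ is isometrically shift-absorbing.
\item $A\rtimes_rH$ is purely infinite and simple
for every open subgroup $H\subset G$.
\item $\alpha$ is pointwise outer, and there is a compact open subgroup $K$
such that $A\rtimes K$ is purely infinite and
$A\rtimes K'$ is simple for every open subgroup $K'\subset K$.
\end{enumerate}
\end{theorem}
\begin{proof}
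By van Dantzig's theorem,
the compact open subgroups form a neighbourhood basis of $1\in G$.

(1)$\Rightarrow$(2).
Let $(K_m)_m$ be a decreasing neighbourhood basis of $1$
consisting of compact open subgroups of $H$.
The projections $p_{K_m}$ form
an increasing approximate unit of $A\rtimes_rH$.
So $A\rtimes_rH$ is the inductive limit of the algebras $D(H,K_m)$,
which are purely infinite and simple by Proposition \ref{corner}.
This property passes to inductive limits (\cite[Section 4.1]{R}).

(2)$\Rightarrow$(3).
Only outerness needs a proof.
Fix a compact open subgroup $K$.
By Proposition \ref{profinite} and Remark \ref{easy},
$N(\alpha)\cap K=\{1\}$.
Suppose that $g\neq1$ and $\alpha_g=\Ad w$ for a unitary $w\in A$.
Then $g\notin K$.
For $k$ in the open subgroup $K_1=K\cap g^{-1}Kg$,
the commutator $gkg^{-1}k^{-1}$ lies in $K$ and
in the normal subgroup $N(\alpha)$.
Hence $g$ commutes with $K_1$.
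It follows that $\Ad\alpha_k(w)=\Ad w$ for $k\in K_1$, that is,
$\alpha_k(w)=\chi(k)w$ for a continuous character $\chi$ of $K_1$.
As $K_1$ is profinite, the kernel $K_2$ of $\chi$ is open.
Now $g\notin K_2$ normalizes $K_2$, and $w$ belongs to $A^{K_2}$.
This contradicts Lemma \ref{outer}.

(3)$\Rightarrow$(1) follows from
Proposition \ref{profinite} and Corollary \ref{local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Applications}

We use two results of Gabe and Szab\'o \cite[Sections 3 and 6]{GS}
on amenable, isometrically shift-absorbing actions on Kirchberg algebras.
First, every such action is cocycle conjugate to
its tensor product with the trivial action on $\Oi$.
Second, two such actions on stable Kirchberg algebras
are cocycle conjugate if and only if they are $KK^G$-equivalent.
We refer to \cite{GS} for amenability of actions,
which is automatic when the group is amenable.
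Both hypotheses are preserved by tensoring with
the trivial action on the algebra $\mathbb{K}$ of compact operators.
So Theorem \ref{main} gives the following.

\begin{corollary}\label{classify}
Let $\alpha$ and $\beta$ be amenable actions of
a totally disconnected group $G$ on unital Kirchberg algebras.
Suppose that their reduced crossed products by all open subgroups
are purely infinite and simple.
\begin{enumerate}
\item $\alpha$ is cocycle conjugate to $\alpha\otimes\id_{\Oi}$.
\item $\alpha\otimes\id_{\mathbb{K}}$ and $\beta\otimes\id_{\mathbb{K}}$
are cocycle conjugate if and only if
$\alpha$ and $\beta$ are $KK^G$-equivalent.
\end{enumerate}
\end{corollary}

For amenable groups, the first assertion needs only the compact open subgroups.

\begin{corollary}
Let $\alpha$ be an action of an amenable totally disconnected group $G$
on a unital Kirchberg algebra $A$.
If $A\rtimes K$ is purely infinite and simple
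for every compact open subgroup $K$, then
$\alpha$ is cocycle conjugate to $\alpha\otimes\id_{\Oi}$.
In particular, $A\rtimes G$ is $\Oi$-stable.
\end{corollary}
\begin{proof}
Apply Proposition \ref{profinite} and Theorem \ref{Oinfty}.
\end{proof}

Finally we allow the compact open subgroup to be arbitrary.
Izumi's theorem \cite{I} says that a faithful action of
a second countable compact group $K$ on a separable unital $C^*$-algebra $B$
is isometrically shift-absorbing whenever
$B^K$ is a Kirchberg algebra and $B\cap(B^K)'=\C$.

\begin{theorem}\label{compactopen}
Let $G$ be a second countable locally compact group
with a compact open subgroup $K$, and
let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra.
The following are equivalent.
\begin{enumerate}
\item $\alpha$ is isometrically shift-absorbing.
\item $\alpha$ is pointwise outer, $A^K$ is purely infinite and simple,
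and $A\cap(A^K)'=\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from Remark \ref{easy} and Lemma \ref{fixed}.
Assume (2).
Then $\alpha|K$ is faithful and $A^K$ is a Kirchberg algebra.
By Izumi's theorem $\alpha|K$ is isometrically shift-absorbing,
and Corollary \ref{local} gives (1).
\end{proof}

\begin{remark}
Every locally compact group has an almost connected open subgroup,
and the identity component of a Lie group is open.
So Corollary \ref{local} reduces the characterization problem
for general groups to almost connected groups,
and for Lie groups to connected ones.
For example, let $G$ contain $\R^k$ as an open subgroup, where $k\geq1$.
By the result of \cite{GS} on $\R^k$ recalled in Section 1,
an action of $G$ on a unital Kirchberg algebra is
isometrically shift-absorbing if and only if it is pointwise outer and
its restriction to $\R^k$ has the Rohlin property.
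\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP}
C. A. Akemann, J. Anderson and G. K. Pedersen,
\textit{Excising states of $C^*$-algebras},
Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{B}
L. G. Brown,
\textit{Continuity of actions of groups and semigroups on Banach spaces},
J. London Math. Soc. (2) 62 (2000), 107--116.

\bibitem{GS}
J. Gabe and G. Szab\'o,
\textit{The dynamical Kirchberg-Phillips theorem},
Acta Math. 232 (2024), 1--77.

\bibitem{Ga}
E. Gardella,
\textit{Equivariant $\mathcal{Z}$-stability for amenable actions},
preprint, arXiv:2611.00995.

\bibitem{GI}
P. Goldstein and M. Izumi,
\textit{Quasi-free actions of finite groups on the Cuntz algebra $\Oi$},
Tohoku Math. J. (2) 63 (2011), 729--749.

\bibitem{HM}
C. Houdayer and A. Marrakchi,
\textit{The classification of flows on $\mathrm{II}_1$ factors
and Connes' bicentralizer problem},
preprint, arXiv:2609.11462.

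\bibitem{I}
M. Izumi,
\textit{Minimal compact group actions on $C^*$-algebras
with simple fixed point algebras},
Rev. Math. Phys. (2024).

\bibitem{KP}
E. Kirchberg and N. C. Phillips,
\textit{Embedding of exact $C^*$-algebras in the Cuntz algebra
$\mathcal{O}_2$},
J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem{KR}
E. Kirchberg and M. R{\o}rdam,
\textit{Infinite non-simple $C^*$-algebras:
absorbing the Cuntz algebra $\Oi$},
Adv. Math. 167 (2002), 195--264.

\bibitem{K81}
A. Kishimoto,
\textit{Outer automorphisms and reduced crossed products
of simple $C^*$-algebras},
Comm. Math. Phys. 81 (1981), 429--435.

\bibitem{K96}
A. Kishimoto,
\textit{A Rohlin property for one-parameter automorphism groups},
Comm. Math. Phys. 179 (1996), 599--622.

\bibitem{MS12}
H. Matui and Y. Sato,
\textit{Strict comparison and $\mathcal{Z}$-absorption
of nuclear $C^*$-algebras},
Acta Math. 209 (2012), 179--196.

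\bibitem{MS14}
H. Matui and Y. Sato,
\textit{$\mathcal{Z}$-stability of crossed products
by strongly outer actions II},
Amer. J. Math. 136 (2014), 1441--1496.

\bibitem{Mu}
M. Mukohara,
\textit{Inclusions of simple $C^*$-algebras
arising from compact group actions},
J. Funct. Anal. 288 (2025).

\bibitem{OAI}
OpenAI,
\textit{Equivariant Jiang-Su stability for amenable actions
in the unital stably finite case},
preprint (2026), github.com/openai/math.

\bibitem{P}
G. K. Pedersen,
\textit{$C^*$-algebras and their automorphism groups},
Academic Press, London, 1979.

\bibitem{R}
M. R{\o}rdam,
\textit{Classification of nuclear, simple $C^*$-algebras},
Encyclopaedia Math. Sci. 126, Springer, Berlin, 2002, 1--145.

\bibitem{Su}
Y. Suzuki,
\textit{Elementary constructions of non-discrete $C^*$-simple groups},
Proc. Amer. Math. Soc. 145 (2017), 1369--1371.

\bibitem{Sz18a}
G. Szab\'o,
\textit{Strongly self-absorbing $C^*$-dynamical systems},
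Trans. Amer. Math. Soc. 370 (2018), 99--130.

\bibitem{Sz18b}
G. Szab\'o,
\textit{Equivariant Kirchberg-Phillips-type absorption
for amenable group actions},
Comm. Math. Phys. 361 (2018), 1115--1154.

\end{thebibliography}

\end{document}
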